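# Color Dynamics In The Ground State: Bound Nuclei And The Equation Of State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact quantum ground state of the quark Hamiltonian underlying the Balescu-Lenard-Vlasov (BLV) approach, with relativistic kinetic energy and the uncut Richardson potential. In the Abelian approximation we prove that every sufficiently heavy nucleus is bound against all breakups, and that infinite matter has a lower energy per nucleon than any finite nucleus. The binding comes from color fluctuations and needs no meson exchange. We also prove that the equation of state exists and obtain its leading correction to the Vlasov energy at high density. These last two results hold for full SU(3) color as well.

## 1. INTRODUCTION

Whether the forces that confine quarks into nucleons also bind nucleons into nuclei is a basic question for any quark model of matter. Bonasera [1] approached it with colored quarks interacting through the Richardson potential [2]. He found that the Vlasov mean field does not produce clusters, and he approximated the ground state by molecular dynamics (MD) with a Thomas-Fermi correction. The MD and Vlasov energies merged above about 2 fm⁻³, where a second order transition was proposed.

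Later work on such models has remained numerical. Color MD has been developed for dense matter [3], with meson exchange added to obtain saturation [4]. Constrained MD with the Richardson potential gives a first order transition, a second order one or a crossover, depending on the masses and on how the linear term is cut off [5]. To our knowledge there is no proof that these models bind large nuclei or possess a bulk limit.

Several analytic results are related. Confining potentials are known to produce long range van der Waals forces [6]. Lieb and Thirring proved that neutral Coulomb clusters always attract when their nuclei are held fixed [7]; see [8] for relativistic kinetic energy. Such an attraction need not bind clusters that move. Stability of relativistic matter is known at small fixed coupling, for electric charges [9] and recently for color charges [10]. The exchange energy of the dense electron gas was established in [11].

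Here we treat the quantum many-quark problem directly. The main step is to show that the squared color dipole of a nucleus of mass number $A$ is at least of order $A^{2/3}$. Correlating the dipoles of two nuclei a distance $\ell$ apart then gains at least $cA^{1/3}/\ell^2$, while localizing them costs at most $C/\ell^2$. For large $A$ the gain wins.

## 2. The color Hamiltonian and its fluctuations

We take $N=3A$ quarks with three colors, two flavors and two spin states. There are no antiquarks, and as in [1] the chromomagnetic term is dropped:

$$
H=\sum_i\sqrt{p_i^2+m^2}+\sum_{i<j}\boldsymbol\tau_i\cdot\boldsymbol\tau_j\,w(r_{ij}),\qquad w(r)=-\sigma r+u(r),\qquad u(r)=\alpha_0\frac{f(\Lambda r)}{r}. \tag{1}
$$

Here $m>0$ is arbitrary, $\alpha_0=8\pi/29$, $\sigma=\alpha_0\Lambda^2$, and

$$
f(t)=1-4\int_1^\infty\frac{dq}{q}\,\frac{e^{-qt}}{[\ln(q^2-1)]^2+\pi^2}. \tag{2}
$$

In the Abelian model $\boldsymbol\tau=\sqrt3\,(\lambda^3/2,\lambda^8/2)$, so $\boldsymbol\tau_i\cdot\boldsymbol\tau_j$ is $1$ for equal colors and $-1/2$ otherwise. In the SU(3) model $\boldsymbol\tau$ has the eight components $\sqrt3\,\lambda^a/4$. In both cases $\boldsymbol\tau\cdot\boldsymbol\tau=1$. The overall sign of the potential is the confining one, opposite to that printed in Eq. (7) of [1].

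States are antisymmetric and neutral, $\sum_i\boldsymbol\tau_i\psi=0$. Let $E_A(L)$ be the infimum of $\langle H\rangle$ over states supported in a cube of side $L$, and let $E_A=\inf_LE_A(L)$. We set $\Lambda=1$ and $T=\sum_i|p_i|$. Positive constants $c,C$ depend only on $m$, while $C_A$ may also depend on the mass numbers involved.

We first express the interaction through color fluctuations. Call its linear part $U$. The identity $|x|=(2\pi)^{-1}\int_{S^2}|e\cdot x|\,de$ and neutrality give

$$
U=\frac{\sigma}{2\pi}\int_{S^2}de\int ds\,\Big|\sum_{e\cdot x_i>s}\boldsymbol\tau_i\Big|^2
=\frac{\sigma}{2\pi^2}\int\frac{d^3k}{k^4}\Big|\sum_i\boldsymbol\tau_ie^{ik\cdot x_i}\Big|^2\ge0, \tag{3}
$$

where the second form follows from Plancherel's theorem.

For the remainder, Eq. (2) gives $u(r)=\alpha_0\int_0^\infty\mu(s)e^{-sr}ds$, with

$$
\mu(s)=4\int_{\max(s,1)}^\infty\frac{dq}{q\,([\ln(q^2-1)]^2+\pi^2)} .
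$$

The substitution $q^2=1+e^x$ shows that $\mu(1)=1$, and $\mu(s)\sim1/\ln s$ at large $s$. Thus $0\le u\le\alpha_0/r$ and $|u^{(n)}|\le\alpha_0\,n!/r^{n+1}$.

Following [12], we decompose $u$ into overlaps of balls. Let $\phi(t)=1-3t/2+t^3/2$ for $t\le1$ and $\phi(t)=0$ otherwise. Then

$$
u(r)=\int_0^\infty\frac{8\alpha(R)}{3R^2}\,\phi(r/R)\,dR,\qquad
\alpha(R)=\frac{\alpha_0}{8}\int_0^\infty\mu(t/R)\,t^2(1+t)e^{-t}dt, \tag{4}
$$

as one checks by computing $(u''/r)'$. The running coupling $\alpha(R)$ is increasing, is at most $\alpha_0$, and behaves as $\alpha_0/\ln(1/R)$ for $R\to0$.

Let $\Omega_y$ be the ball of diameter $R$ centered at $y$. It contains $n_y$ quarks of total color $\mathbf Q_y$. Write $\mathrm{av}_y=|\Omega_y|^{-1}\int d^3y$. Since $\phi$ is the normalized overlap of two such balls, the potential energy is

$$
\langle V\rangle=\langle U\rangle+\int_0^\infty\frac{4\alpha(R)}{3R^2}\,(F_R-N)\,dR,\qquad F_R=\mathrm{av}_y\langle|\mathbf Q_y|^2\rangle\ge0. \tag{5}
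$$

Small balls are controlled by the Pauli principle. We have $|\mathbf Q_y|^2=n_y$ when $n_y\le1$, so

$$
F_R-N\ge-\mathcal N_R,\qquad \mathcal N_R=\mathrm{av}_y\langle n_y\,1(n_y\ge2)\rangle .
$$

We claim that, for $KR_1\le1$,

$$
\int_0^{R_1}\mathcal N_R\,\frac{dR}{R^2}\le CK^2R_1N+C\Big\langle\sum_i|p_i|\,1(|p_i|>K)\Big\rangle. \tag{6}
$$

To prove this, put $K_j=2^jK$ and split the annihilation operator into momentum shells, $a_x=\sum_{j\ge0}a_x^j$. Shell $0$ is $|p|\le K_0$ and shell $j$ is $K_{j-1}<|p|\le K_j$. Internal labels are summed together with $x$. Let $N_0=N$, and for $j\ge1$ let $N_j$ be the mean number of quarks with $|p|>K_{j-1}$. If $\Pi_y$ projects on $n_y\ge1$, then

$$
\mathcal N_R=\mathrm{av}_y\int_{\Omega_y}dx\,\|\Pi_ya_x\psi\|^2 .
$$

The operators $a_x^j$ and $a_x^{\le j}$ have norm at most $CK_j^{3/2}$. Anticommutation therefore gives

$$
\|a_{x'}a_x^j\psi\|\le CK_j^{3/2}\big(\|a_x^j\psi\|+\|a_{x'}^{>j}\psi\|\big).
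$$

Since $\Pi_y\le\int_{\Omega_y}a_{x'}^\dagger a_{x'}\,dx'$, shell $j$ alone contributes at most $C(K_jR)^3N_j$. We use this bound when $K_jR\le1$, and drop $\Pi_y$ for the sum of the remaining shells. The triangle and Schwarz inequalities give

$$
\mathcal N_R\le C\sum_{K_jR\le2}(K_jR)^2N_j .
$$

After integration, the term $j=0$ gives the first term of Eq. (6). The others give at most $C\sum_{j\ge1}K_jN_j$, which is bounded by the second.

Now choose $K=1/R_1$ so large that $\alpha(R_1)$ is small, and use $F_R\ge0$ for $R>R_1$. Equations (5) and (6) yield

$$
\langle H\rangle\ge\langle U\rangle+\tfrac12\langle T\rangle-CN. \tag{7}
$$

Asymptotic freedom thus gives stability with no smallness condition on $\alpha_0$. Kato's inequality $1/r\le(\pi/2)|p|$ also gives $\langle H\rangle\le C_A\langle T+U+1\rangle$. Hence $H\ge E_A$ extends by density to all neutral states with finite $\langle T+U\rangle$.

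## 3. Results

Let $\rho=2p_f^3/3\pi^2$ be the baryon density. We prove three statements, of which the last is the main one.

**I. Infinite matter (both models).** The limit $e(\rho)=\lim E_A(L)/A$ exists as $L\to\infty$ with $A/L^3\to\rho>0$. It is nondecreasing, $\rho\,e(\rho)$ is convex, and

$$
e_0:=\lim_{\rho\to0}e(\rho)=\lim_{A\to\infty}E_A/A=\inf_AE_A/A>-\infty .
$$

**II. High density (both models).** As $\rho\to\infty$,

$$
e(\rho)=\frac94\,p_f\left[1-\frac{8/29+o(1)}{\ln(p_f/\Lambda)}\right]. \tag{8}
$$

**III. Nuclei (Abelian model).** There is an $A_0$, depending only on $m/\Lambda$, such that every $A\ge A_0$ satisfies

$$
E_A<E_B+E_{A-B}\qquad\text{for all }1\le B<A. \tag{9}
$$

Moreover, $e_0<E_A/A$ for every $A\ge1$.

### The Vlasov energy

For comparison, place $A$ quarks of each color independently and uniformly in a sphere of radius $R$ and in the Fermi sphere. Neutrality gives $\sum_{i<j}\boldsymbol\tau_i\cdot\boldsymbol\tau_j=-N/2$, and the mean distance between two quarks is $36R/35$. The energy per nucleon is therefore

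$$
\tfrac94p_f+\tfrac{54}{35}\sigma R+O(m+1/R),\qquad p_fR=(9\pi A/8)^{1/3}.
$$

For large $A$ its minimum lies at $\rho\propto A^{1/2}$ and has a height proportional to $A^{1/6}$. The minimum of this random-sampling curve, which is the kind used to define $\rho_c$ in [1], thus has no bulk limit.

In uniform bulk matter the mean color field vanishes and the Vlasov energy is $9p_f/4+O(m)$. By Eq. (8), the ratio of the exact energy to this tends to one, but their difference diverges.

### Infinite matter

Put neutral states in disjoint cubes and antisymmetrize their product. Their kinetic energies add. Their mutual interaction vanishes for SU(3) singlets. In the Abelian model it vanishes on averaging over color permutations in each cube, so it is nonpositive for some choice of permutations. This use of symmetry goes back to Griffiths [13].

The energies are therefore subadditive, and in particular

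$$
E_{A+B}\le E_A+E_B. \tag{10}
$$

Define $e(\rho)=\inf\{E_A(L)/A:\ A/L^3\ge\rho\}$. This is nondecreasing, and it is finite by Eq. (7). By definition, the lower limit in I is at least $e(\rho-)$.

Next fill a large cube with copies of a fixed cube of density greater than $\rho$, using one more cube for the leftover baryons. This shows that the upper limit is at most $e(\rho+)$. Filling with two kinds of cubes gives, for $\rho=t\rho_1+(1-t)\rho_2$,

$$
\rho\,e(\rho-)\le t\rho_1e(\rho_1)+(1-t)\rho_2e(\rho_2).
$$

Letting $\rho_1,\rho_2$ approach their values from below shows that $\rho\,e(\rho-)$ is convex, hence continuous. The upper and lower limits therefore agree. The formulas for $e_0$ follow from the definition and from Fekete's lemma applied to Eq. (10). This proves I.

### High density

Put $\alpha_f=\alpha_0/\ln p_f$. Let $\gamma_0(r)=3\nu_0\,j_1(p_fr)/(p_fr)$, with $\nu_0=p_f^3/6\pi^2$, be the kernel of the projector $P$ on the Fermi sphere. Since $\int_0^\infty j_1(t)^2\,dt/t=1/4$,

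$$
\frac1{2\nu_0}\int\frac{\gamma_0(r)^2}{r}\,d^3r=\frac{3p_f}{4\pi}. \tag{11}
$$

For the upper bound, fill the lowest $\lceil\rho/4\rceil$ Dirichlet orbitals of the unit cube with all twelve internal states. This determinant is neutral. By Jensen's inequality its kinetic energy per quark is at most $3p_f/4+C$.

The direct term vanishes. The exchange term is $-6\iint|\gamma(x,x')|^2w(|x-x'|)$, where $\gamma$ is the orbital projector, and its linear part is at most $CN$. On the scale $1/p_f$, the kernel $\gamma$ converges to $\gamma_0$ at interior points, and $u(r)\sim\alpha_f/r$. Fatou's lemma and Eq. (11) give

$$
e(\rho)/3\le\tfrac34p_f-(1-o(1))\,\frac{3\alpha_fp_f}{4\pi}.
$$

For the lower bound, take any state in a cube with $A/L^3=\rho$. Its momentum distribution obeys $0\le n(p)\le12L^3/(2\pi)^3$. Let $n_F$ equal this maximum inside the Fermi sphere and zero outside. Define $\delta\ge0$ by

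$$
Np_f\,\delta=\langle T\rangle-\tfrac34Np_f=\int\big||p|-p_f\big|\,|n-n_F|\,d^3p .
$$

Quarks above $2p_f$ contribute at most $2Np_f\delta$ to $\langle T\rangle$. Splitting at $|p|=p_f(1+\sqrt\delta)$ shows that the mean number above $p_f$ satisfies $N_>\le CN\sqrt\delta$.

Fix $0<\eta<1/2$ and divide the integral in Eq. (5) into three ranges.

For $R<\eta/p_f$, Eq. (6) with $K=2p_f$ bounds the contribution below by $-C\alpha_fNp_f(\eta+\delta)$.

For $R>1/(\eta p_f)$ we use $F_R\ge0$. We also use $\alpha(R)\le3\alpha_f$ up to $R=p_f^{-1/2}$ and $\alpha\le\alpha_0$ beyond. The contribution is at least $-CN(\eta\alpha_fp_f+\sqrt{p_f})$.

In the middle range, let $\theta_y$ be the indicator of $\Omega_y$. Let $\mathbf b_y$ be the second quantization of $\boldsymbol\tau P\theta_y(1-P)$. Bounding its creation operator in norm gives

$$
\beta:=\mathrm{av}_y\|\mathbf b_y\psi\|^2\le C(p_fR)^3N_> .
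$$

The operator $P_R=\mathrm{av}_y\,\theta_yP\theta_y$ has kernel $\gamma_0(r)\phi(r/R)$. It is a function of momentum with values in $[0,1]$. Put $S=\int(P-P_R)\,n\,d^3p\le N$. Summing over color components, the one-body commutators are

$$
\mathrm{av}_y\langle[\mathbf b_y,\mathbf b_y^\dagger]\rangle=S,\qquad
\mathrm{av}_y\langle[\mathbf Q_y,\mathbf b_y^\dagger-\mathbf b_y]\rangle=2S .
$$

The Schwarz inequality gives $S\le\sqrt{F_R}\,(\sqrt{S+\beta}+\sqrt\beta)$, and hence $F_R\ge S-2\sqrt{N\beta}$. Replacing $n$ by $n_F$ changes $S$ by at most $2N_>$. Therefore

$$
\frac{F_R-N}{N}\ge-\frac1{\nu_0}\int\gamma_0(r)^2\phi(r/R)\,d^3r-C_\eta\,\delta^{1/4}.
$$

In this range $\alpha(R)/\alpha_f\to1$ uniformly. Adding the three ranges, and using $\int_0^\infty(8/3R^2)\,\phi(r/R)\,dR=1/r$ with Eq. (11), we obtain

$$
\frac{\langle H\rangle}{Np_f}\ge\frac34+\delta-\alpha_f\Big[\frac3{4\pi}+o(1)+C\eta+C\delta+C_\eta\delta^{1/4}\Big].
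$$

For large $p_f$, the terms containing $\delta$ sum to at least $-C_\eta\alpha_f^{4/3}$. Letting $p_f\to\infty$ and then $\eta\to0$ proves II.

### Finite nuclei

From now on the model is Abelian, and a configuration $X$ specifies both positions and colors. We call $A$ *bound* if Eq. (9) holds. By convention $A=1$ is bound.

We use the localization identity of [9]. One has

$$
\sqrt{p^2+m^2}-m=\int(1-\cos p\cdot y)\,\nu(dy),
$$

with $\nu$ positive and symmetric and $\int y^2\,\nu(dy)=3/m$. For a bounded real Lipschitz function $\chi$ it follows that

$$
\langle\chi\psi,H\chi\psi\rangle\le\mathrm{Re}\langle\chi^2\psi,H\psi\rangle+\langle\psi,\Gamma_\chi\psi\rangle,\qquad
\Gamma_\chi(X)=\frac12\sum_i\int[\chi(X+y_i)-\chi(X)]^2\,\nu(dy). \tag{12}
$$

Here $X+y_i$ means that quark $i$ is moved by $y$. For a partition $\sum\chi^2=1$, the cost of localization is at most $\sum\langle\Gamma_\chi\rangle$.

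**Step 1: the interaction of neutral clusters.** Suppose a subset $\mathcal S$ of a neutral configuration has nonzero color and lies at distance $s$ from the other quarks. Its squared color is at least $1$. Take a smooth bump $\theta$ supported in the unit ball, with $\theta(0)=1$, and set

$$
\chi(x)=1-\prod_{i\in\mathcal S}\big[1-\theta((x-x_i)/s)\big].
$$

This equals $1$ on $\mathcal S$ and $0$ on the other quarks, and $\|\Delta\chi\|_2^2\le C_A/s$. By Eq. (3) and the Schwarz inequality,

$$
1\le\Big|\sum_i\boldsymbol\tau_i\chi(x_i)\Big|^2\le CU\|\Delta\chi\|_2^2\le C_AU/s .
$$

If we join all quarks at distance at most $C_AU$, every connected component is therefore neutral. So *the quarks can be grouped into red-green-blue triples of diameter at most $C_AU$*.

It follows that the dipoles $\mathbf d^a=\sum_i\tau_i^a\,x_i$, $a=3,8$, are bounded by $C_AU$. Consider two neutral clusters of diameter at most $L\ge1$, whose centers are separated by $\xi$ with $|\xi|\ge8L$. Taylor expansion within each triple gives their interaction as

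$$
W=\sum_a\mathbf d^a\cdot\mathsf K(\xi)\,\mathbf d'^a+O\!\left(\frac{C_AUU'L}{|\xi|^2}\right),\qquad
\mathsf K(\xi)=\sigma\,\frac{1-\hat\xi\hat\xi}{|\xi|}. \tag{13}
$$

**Step 2: a bound nucleus is localized.** Let $A$ be bound. We first show that there are $\epsilon,R>0$ such that

$$
H\ge E_A+\epsilon\quad\text{on states supported where }\operatorname{diam}X\ge R. \tag{14}
$$

We adapt the usual geometric proof of the HVZ theorem [14]. Localize into the regions $U\ge U_0$ and $U\le2U_0$, at a cost $C_A/U_0^2$. In the first region the energy is at least $U_0-CN$ by Eq. (7).

In the second region, $\operatorname{diam}X\ge R$ implies that some proper subset $\mathcal S$ lies at distance at least $R/N$ from its complement. Take Lipschitz cutoffs of these distances, vanishing below $R/2N$, and normalize them to a partition of unity. This costs $C_A/R^2$ and preserves antisymmetry within $\mathcal S$ and within its complement.

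For large $R$ no triple of Step 1 is split. Both parts are then neutral, and they interact by at most $C_AU_0^2/R$. Each piece thus has energy at least

$$
\min_B(E_B+E_{A-B})-C_AU_0^2/R .
$$

For $A=1$ the second region is empty. Taking first $U_0$ and then $R$ large proves Eq. (14).

Now let $L\to\infty$ and choose $\psi$ with $\langle H\rangle\le E_A+L^{-3}$. A partition in $\operatorname{diam}X$ between $L/8$ and $L/4$, together with Eq. (14), shows that $\operatorname{diam}X\ge L/4$ has probability at most $C_A/L^2$.

Make a second partition, between $L/2$ and $L$. Its $\Gamma$ is at most $C_A/L^2$ everywhere. Where $\operatorname{diam}X\le L/4$ it is $o(L^{-2})$, because only $|y|\ge L/4$ contributes to Eq. (12). The normalized inner piece $\psi_L$ therefore satisfies

$$
\operatorname{diam}X\le L\ \text{ on its support},\qquad \langle H\rangle\le E_A+o(L^{-2}). \tag{15}
$$

**Step 3: the color dipole is large.** Let $q_i=\tau_i^3$ and $d=\sum_iq_iz_i$. We show that for every $A$ there are $d_A,\eta>0$ such that every normalized, compactly supported state with $\langle H\rangle\le E_A+\eta$ obeys

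$$
\langle g^2\rangle\ge cA^{2/3},\qquad g=d_A\tanh(d/d_A). \tag{16}
$$

The constant $c$ does not depend on $A$. We combine the uncertainty relation with a third moment sum rule, in the spirit of [15].

For $\eta\le1$, Eq. (7) and $E_A\le AE_1$ give $\langle T+U\rangle\le CN$. Introduce the color current

$$
J=\sum_iq_iv_i,\qquad v=p_z/\sqrt{p^2+m^2}.
$$

The operator $v$ has norm one, and its convolution kernel satisfies $|h(y)|\le C|y|^{-3}e^{-m|y|/2}$. Its commutator with any Lipschitz function is therefore bounded. Applying this to $\sqrt{1+U}$ shows that $J\psi$ and $J^2\psi$ have energies bounded by $C_A$.

We first prove the pair estimate

$$
\big|\langle[O,[O,w(r_{ij})]]\rangle\big|\le C\langle1/r_{ij}\rangle,\qquad O=q_iv_i+q_jv_j. \tag{17}
$$

For the linear part, each double commutator has the kernel

$$
h(y)h(y')\big(|x-y-y'|-|x-y|-|x-y'|+|x|\big)
$$

up to signs, where $x$ is the relative coordinate. The bracket is at most $C|y||y'|/|x|$ in absolute value. This follows from Taylor's formula if $|x|\ge4\max(|y|,|y'|)$, and from the bound $2\min(|y|,|y'|)$ otherwise. By symmetry, the same bound holds with $|x-y-y'|$ in place of $|x|$. Take the geometric mean of the two bounds. The Schwarz inequality and $\int|y||h(y)|\,d^3y<\infty$ then give Eq. (17) for this part.

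For $u$ we use Stein's theorem [16]: a bounded operator on $L^2(\mathbb R^3)$ with kernel $O(|x-x'|^{-3})$ is also bounded on $L^2(|x|^s\,d^3x)$ for $|s|<3$. Thus $O$ is bounded with the weight $1/r_{ij}$. Since $0\le u\le\alpha_0/r$, each term of $O^2u-2OuO+uO^2$ obeys the bound in Eq. (17).

For fermions with a fixed number of internal states, Lieb and Thirring [17] proved

$$
\sum_{i<j}1/r_{ij}\le CN^{2/3}\,T .
$$

The current commutes with the kinetic energy. Summing Eq. (17) over pairs therefore gives

$$
\begin{aligned}
\langle J\psi,(H-E_A)J\psi\rangle&=\mathrm{Re}\langle J^2\psi,(H-E_A)\psi\rangle-\tfrac12\langle[J,[J,H]]\rangle\\
&\le C_A\sqrt\eta+CN^{5/3}.
\end{aligned} \tag{18}
$$

Next, conjugation by $e^{i\kappa d}$ shifts each $p_{z,i}$ by $\kappa q_i$. The second derivative of the kinetic energy is at most $1/m$. Since $H\ge E_A$, this implies

$$
\pm\kappa J\le G:=H-E_A+\kappa^2N/2m .
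$$

Consequently $\kappa^2\langle J^2\rangle^2\le\langle J\psi,GJ\psi\rangle\langle\psi,G\psi\rangle$. Choose $\kappa^2=\eta$, with $\eta$ small depending on $A$. Equation (18) and $\|J\|\le N$ give

$$
\langle J^2\rangle\le CN^{4/3}. \tag{19}
$$

On the other hand,

$$
\langle i[J,d]\rangle\ge\Big\langle\sum_iq_i^2\,\frac{m^2}{(p_i^2+m^2)^{3/2}}\Big\rangle\ge cN,
$$

because two thirds of the quarks have $q_i^2=3/4$ and $\langle T\rangle\le CN$.

We may replace $d$ by $g$ here. Indeed $0\le1-g'\le\min(1,|d|/d_A)$, so the kernel bound gives

$$
|\langle[J,g-d]\rangle|\le CN\Big(\sqrt{\langle|d|\rangle/d_A}+1/d_A\Big),
$$

and $\langle|d|\rangle\le C_A$ by Step 1. For large $d_A$ we thus have $\langle i[J,g]\rangle\ge cN$. The uncertainty relation $|\langle[J,g]\rangle|^2\le4\langle J^2\rangle\langle g^2\rangle$ and Eq. (19) prove Eq. (16).

**Step 4: correlating the dipoles.** Let $A_1,\dots,A_M$ be bound. Choose distinct points $\mathbf n_k$ of the square lattice $\mathbb Z^2$ in the plane $z=0$. We claim that

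$$
c\sum_{k<l}\frac{\max(A_k,A_l)^{1/3}}{|\mathbf n_k-\mathbf n_l|^2}>CM
\quad\Longrightarrow\quad E_{A_1+\dots+A_M}<\sum_kE_{A_k}. \tag{20}
$$

Keep the mass numbers fixed and let $\ell\to\infty$. By Eq. (15) we can choose $L=o(\ell)$ so that each $\psi_L$ has excess energy $o(\ell^{-2})$.

Let $\zeta$ be a smooth radial function supported in the unit ball, with $\int\zeta^2=1$. For each nucleus, form the mixture over $y\in\mathbb R^3$ of the vectors

$$
\ell^{-3/2}\,\zeta(X_{\rm cm}/\ell)\,\psi_L(X+y),
$$

where all quarks are translated by $y$. Average also over color permutations and over the reflections of the two horizontal axes. Symmetry averaging of this kind is the device used in [7].

In this mixture the center of mass is independent of the relative coordinates. By Eq. (12), the energy is at most $E_{A_k}+C/(A_k\ell^2)+o(\ell^{-2})$. Moreover,

$$
\langle g_k\rangle=0,\qquad s_k:=\langle g_k^2\rangle\ge cA_k^{2/3},\qquad \langle g_kd_k\rangle\ge s_k,\qquad
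\langle g_k(H_k-E_{A_k})g_k\rangle\le CA_k+o(1). \tag{21}
$$

The first relation follows from exchanging red and green, the second from Eq. (16), and the third from $|\tanh x|\le|x|$. For the last, use Eq. (12) with $\Gamma_g\le CA_k$. The term $\langle g_k^2(H_k-E_{A_k})\rangle$ tends to zero by the Schwarz inequality. The symmetries also make the correlation of $g_k$ with every dipole component other than $d_k$ vanish.

Translate nucleus $k$ by $10\ell\,\mathbf n_k$, so that the supports are disjoint. Multiply the product state by

$$
\Phi=1-\frac1\ell\sum_{k<l}t_{kl}\,g_kg_l ,
$$

with bounded coefficients $t_{kl}\ge0$. Antisymmetrizing between the disjoint supports does not change the energy.

The mean interaction $\langle W_{kl}\rangle$ is zero by color symmetry. All separations lie close to the plane $z=0$, so Eqs. (13) and (21) give

$$
\langle g_kg_lW_{kl}\rangle\ge\frac{c\,s_ks_l}{\ell\,|\mathbf n_k-\mathbf n_l|}-o(1/\ell).
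$$

Now expand $\langle\Phi(H-\sum_kE_{A_k})\Phi\rangle$. A term vanishes if some $g_k$ occurs only once and the operator does not act on nucleus $k$. This removes all cross terms of the internal Hamiltonians. Terms containing $W$ and two coefficients $t$ are $O(\ell^{-3})$. What remains is

$$
\ell^2\Big\langle\Phi\Big(H-\sum_kE_{A_k}\Big)\Phi\Big\rangle\le CM+\sum_{k<l}\left[-\frac{c\,t_{kl}\,s_ks_l}{|\mathbf n_k-\mathbf n_l|}+Ct_{kl}^2\,(A_ks_l+A_ls_k)\right]+o(1).
$$

We minimize over each $t_{kl}$. The minimizers are bounded because $cA_k^{2/3}\le s_k\le d_{A_k}^2$. The resulting gain for the pair is at least

$$
\frac{c}{|\mathbf n_k-\mathbf n_l|^2}\,\frac{s_ks_l}{A_k/s_k+A_l/s_l}\ \ge\ \frac{c\,\max(A_k,A_l)^{1/3}}{|\mathbf n_k-\mathbf n_l|^2}.
$$

Under the condition in Eq. (20), the expectation is negative for large $\ell$. Some component of the mixture then has energy below $\sum_kE_{A_k}$, which proves the claim.

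**Step 5: conclusion.** The condition in Eq. (20) holds in two cases.

- For $M$ points filling a square, $\sum_{k<l}|\mathbf n_k-\mathbf n_l|^{-2}\ge cM\ln M$. There is thus an $M_0$ such that any $M_0$ bound nuclei can lower their total energy.
- For two neighboring points, the condition holds once the heavier nucleus has mass number at least some fixed $A_*$.

Put $A_0=M_0A_*$ and suppose that $A\ge A_0$ is not bound. By Eq. (10), some breakup has exactly the energy $E_A$. Splitting repeatedly, we obtain $E_A=\sum_kE_{A_k}$ with at least two fragments, all of them bound.

Either there are at least $M_0$ fragments, or one has mass number at least $A_*$. In both cases a subset of the fragments can strictly lower its energy. By Eq. (10) this gives $E_A<E_A$, a contradiction. Equation (9) follows.

Finally, for any $A$ choose $n\ge2$ with $nA\ge A_0$. Then

$$
nA\,e_0\le E_{nA}<E_A+E_{(n-1)A}\le nE_A .
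$$

This completes the proof of III.

## 4. Summary

We have shown that the Abelian Hamiltonian of the BLV approach binds all but finitely many mass numbers against nucleon emission, cluster emission and fission, for any positive quark mass. Bulk matter lies strictly below every finite nucleus in energy per nucleon. Its low density limit is therefore lower in energy than any gas of separated nucleons, or of nuclei of bounded size. The mean field between the fragments vanishes in our trial state. The whole gain comes from correlated fluctuations, the static counterpart of the Balescu-Lenard term.

For both Abelian and SU(3) color, the equation of state exists without a cutoff on the linear potential. At high density it lies below the Vlasov energy by $(18/29+o(1))\,p_f/\ln(p_f/\Lambda)$ per nucleon. The merging of the two energies seen in [1] is thus not a property of the quantum ground state.

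Some questions remain open. We have not computed $A_0$, shown that matter saturates at a nonzero density, or decided whether there is a transition at intermediate density. The binding proof also relies on the inverse square attraction of the Abelian model. With full SU(3) color the attraction falls faster and the argument does not apply. Statement III concerns the model of [1], not the mechanism that binds real nuclei.
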